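# Stability and decay of the soliton states of a quantum derivative nonlinear Schrödinger model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which quantum $N$-body solitons of the integrable derivative nonlinear Schrödinger (DNLS) model survive a weak pair potential. Let the coupling constant be $\hbar\xi_q=\tan\phi$. For every nonzero bounded potential of finite range, the soliton persists if $N|\phi|<\pi$ and is unstable if $N|\phi|>\pi$. The second case contains all anti-bound states and all solitons of the higher bands, even those with positive binding energy. We obtain the break-up amplitude in closed form for all $N$, and show that the golden rule rate never vanishes in the second case. We also prove that this rate is a lower bound on the initial decay rate in the limit of weak perturbation.

## 1 Introduction

The Bethe ansatz produces localized many-body eigenstates, or quantum solitons, in many integrable models. Since integrability is never exact in a real system, one would like to know which of these states remain when it is broken. Here we study this question for the quantum DNLS model. With $\hbar=1$ and mass $1/2$, its Hamiltonian for $N$ bosons is

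$$H_N=-\sum_{j=1}^N\partial_j^2+2i\xi_q\sum_{l<m}\delta(x_l-x_m)(\partial_l+\partial_m),\qquad \xi_q=\tan\phi . \tag{1.1}$$

Shnirman, Malomed and Ben-Jacob constructed $N$-soliton states for $0<|\phi|<\pi/N$ [1]. Basu-Mallick, Bhattacharyya and Sen extended the range to $|\phi|<\pi/(N-1)$ [2]. Their additional solitons have reversed momentum and negative binding energy. They inferred that these anti-bound states should be unstable, and posed the calculation of the decay rate as a problem. Later they found further bands of $\phi$, described by Farey sequences, each containing solitons with both signs of binding energy [3]. They also constructed clusters of bound particles at special couplings [4].

In [2-4], stability is judged by comparing the energy of the soliton with that of $N$ free particles. This comparison ignores decay into smaller solitons, and it does not show that an allowed decay takes place. For ordinary $N$-body Schrödinger operators, generic perturbations are known to remove embedded eigenvalues [5]. That theory does not cover (1.1), whose interaction scales like the kinetic energy. To our knowledge, the problem posed in [2] has remained open.

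We fix the total momentum and consider

$$H_\epsilon=H_N+\epsilon V,\qquad V=\sum_{i<j}v(|x_i-x_j|). \tag{1.2}$$

Here $v$ is **any** real bounded function of finite range which is not zero almost everywhere. Let $\Psi$ be a normalized $N$-soliton from any band. We prove the following.

**(A)** If $N|\phi|<\pi$, then $\Psi$ is a nondegenerate ground state with a gap. For small $\epsilon$ it continues to an exponentially localized eigenstate of $H_\epsilon$.

**(B)** If $N|\phi|>\pi$, the golden rule rate $\epsilon^2\Gamma$ for break-up into stable fragments is given by (2.9) and (4.8), and $\Gamma>0$.

**(C)** If $N|\phi|>\pi$ and $0<\gamma<\Gamma$, there is a constant $C$ such that, for all $\tau>0$,

$$\liminf_{\epsilon\to0}\ \max_{0\le t\le\tau/\epsilon^2}\Big(1-|\langle\Psi,e^{-itH_\epsilon}\Psi\rangle|^2\Big)\ \ge\ \frac{\gamma\tau}{(1+C\sqrt\tau)^2}. \tag{1.3}$$

In particular, for small $\epsilon\ne0$ all normalized eigenstates of $H_\epsilon$ stay at least a fixed distance away from $\Psi$.

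Sec. 2 defines the Hamiltonian and the decay channels. Sec. 3 proves (A). The break-up amplitude is derived in Sec. 4, and (B) is completed in Sec. 5. Sec. 6 proves (C), and Sec. 7 contains some remarks. Completeness of the Bethe states is not assumed anywhere.

## 2 Soliton states and decay channels for DNLS model

By reflection we may take $0<\phi<\pi/2$. Put $q=e^{i\phi}$ and $[n]=\sin n\phi/\sin\phi$. Let $\ell>0$ be the smallest number beyond which $v$ vanishes almost everywhere.

It suffices to work in the sector $x_1<\dots<x_N$, with gaps $y_l=x_{l+1}-x_l$. There $H_N=-\nabla^2$, with the boundary conditions

$$(\partial_{l+1}-q^2\partial_l)f=0\quad\text{at } y_l=0. \tag{2.1}$$

States of total momentum $P$ obey $f(x+s\mathbf 1)=e^{iPs}f(x)$, where $\mathbf 1=(1,\dots,1)$. Their norm is given by $\|f\|^2=\int|f|^2d^{N-1}y$. On the Sobolev space $W$ of such states with square-integrable gradient, define the Hermitian form

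$$h(f,g)=\int\overline{\nabla f}\cdot G\nabla g\;d^{N-1}y,\qquad G_{jk}=\delta_{jk}+i\xi_q\,\mathrm{sgn}(k-j). \tag{2.2}$$

For any vector $z$ we have

$$(Gz)_{l+1}-(Gz)_l=(1-i\xi_q)(z_{l+1}-q^2z_l), \tag{2.3}$$

so (2.1) is the natural boundary condition of $h$.

Let $\mathcal D$ consist of those $g\in W$ for which there is a square-integrable $g'$ with $h(f,g)=\langle f,g'\rangle$ for all $f\in W$. The operator $g\mapsto g'$ is densely defined and symmetric. It commutes with the conjugation $f(x)\mapsto\overline{f(-x_N,\dots,-x_1)}$, so it has self-adjoint extensions by von Neumann's theorem [6]. We let $H_N$ denote any one of them. Our results hold for every choice.

The Bethe eigenfunctions [1,2] can be written as

$$\psi_\lambda=\sum_{\sigma}C_\sigma\,e^{i\sum_j\lambda_{\sigma(j)}x_j},\qquad C_\sigma=\prod_{i<j}c(\lambda_{\sigma(i)},\lambda_{\sigma(j)}),\qquad c(a,b)=\frac{qb-q^{-1}a}{b-a}, \tag{2.4}$$

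where $\sigma$ runs over all permutations. The $N$-soliton corresponds to the string $k_j=\chi q^{2j-N-1}$ with real $\chi$. It is normalizable when

$$\kappa_l\equiv-\mathrm{Im}(k_1+\dots+k_l)=\chi\,\frac{\sin l\phi\,\sin(N-l)\phi}{\sin\phi}>0,\qquad 1\le l<N. \tag{2.5}$$

These inequalities define the bands of [3], and we assume them throughout. In particular, $\sin l\phi\ne0$ for $1\le l<N$. The state, its momentum and its energy are

$$\Psi=\mathcal N e^{i\sum k_jx_j},\qquad \mathcal N^2=\prod_{l=1}^{N-1}2\kappa_l,\qquad P=\chi[N],\qquad E=\chi^2\frac{\sin2N\phi}{\sin2\phi}. \tag{2.6}$$

If $\sin n\phi\neq0$, an $n$-soliton of momentum $p$ has energy $\omega_np^2$, where $\omega_n=\tan\phi\cot n\phi$. We denote its normalization constant by $\mathcal N_n(p)$, with $\mathcal N_1=1$.

By a *channel* we mean a sequence of fragment sizes $\alpha=(n_1,\dots,n_r)$ with sum $N$, such that every $n_a\phi<\pi$ and at least one $n_a=1$. Fragment momenta $p_a$ with $\sum p_a=P$ determine the wave numbers and the energy:

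$$\lambda_{a,j}=\frac{p_a}{[n_a]}\,q^{2j-n_a-1}\quad(1\le j\le n_a),\qquad \mathcal E(p)=\sum_a\omega_{n_a}p_a^2 . \tag{2.7}$$

Let $\Omega_\alpha$ be the open set of real momenta satisfying three conditions:

- $p_a>0$ whenever $n_a>1$;
- the velocities $2\omega_{n_a}p_a$ increase strictly with $a$;
- wave numbers from different fragments obey $\lambda_i\ne\lambda_j$ and $\lambda_i\ne q^2\lambda_j$.

Since the velocities are distinct, $\mathcal E$ has no critical point in $\Omega_\alpha$.

As $c(q^2b,b)=0$, only permutations which preserve the order inside each string contribute to (2.4). Each surviving exponential is a product of fragment wave functions, and is therefore bounded. Listing the strings in the order $a=1,\dots,r$, we define the outgoing state

$$\psi^{\rm out}_p=\frac{\prod_a\mathcal N_{n_a}(p_a)}{C_{\rm id}}\,\psi_\lambda . \tag{2.8}$$

With $d\bar p=\prod_{a<r}dp_a/2\pi$, the golden rule coefficient is

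$$\Gamma=2\pi\sum_\alpha\int_{\Omega_\alpha}|M(p)|^2\,\delta(\mathcal E(p)-E)\,d\bar p,\qquad M(p)=\langle\Psi,V\psi_p^{\rm out}\rangle . \tag{2.9}$$

Our arguments do not require $\Gamma$ to be finite.

In the anti-bound range $\pi/N<\phi<\pi/(N-1)$ of [2], every smaller soliton has $n\phi<\pi$ and positive momentum, while $P<0$. Hence (2.9) includes all multi-soliton channels there. In the higher bands it may omit some channels, which does not affect the lower bound (1.3).

Note that a soliton with $P\ne0$ cannot split into just two fragments. For $r=2$, $\mathcal E-E$ is a real quadratic polynomial in $p_1$, with leading coefficient proportional to $\sin N\phi$. It vanishes at the non-real point $p_1=k_1+\dots+k_{n_1}$, so it has no real root.

## 3 Persistence of a $N$-soliton state for $N\phi<\pi$

Write $g=\Psi F$ with $F$ translation invariant. By (2.3), $Gk=u\mathbf 1$ for some constant $u$. Hence $\overline{\nabla F}\cdot Gk=0$ and $\bar k\cdot Gk=uP=k\cdot Gk=E$. Substituting $\nabla g=\Psi(ikF+\nabla F)$ in (2.2), we get

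$$h(g,g)-E\|g\|^2=\int|\Psi|^2\sum_{l,m}\overline{\frac{\partial F}{\partial y_l}}\,\tilde G_{lm}\frac{\partial F}{\partial y_m}\;d^{N-1}y . \tag{3.1}$$

Again by (2.3), $\tilde G$ is tridiagonal, with $\tilde G_{ll}=2$ and $\tilde G_{l,l\pm1}=-(1\mp i\xi_q)$. Its eigenvalues are

$$2\Big(1-\frac{\cos(\pi j/N)}{\cos\phi}\Big),\qquad j=1,\dots,N-1. \tag{3.2}$$

They are all positive exactly when $N\phi<\pi$. In that case $h$ is closed and bounded below on $W$, and $H_N$ is already self-adjoint on $\mathcal D$.

Now $|\Psi|^2$ is the product of the probability densities $2\kappa_le^{-2\kappa_ly_l}$. For one such density, integration by parts and the Schwarz inequality give $\kappa_l\|F-F(0)\|\le\|F'\|$. Thus $\kappa_l^2\,\mathrm{Var}\,F\le\|F'\|^2$. The variance in a product measure is at most the sum of the averaged one-variable variances. Also $\kappa_l\ge\kappa_1$ for $N\phi<\pi$. Since $g\perp\Psi$ means that $F$ has mean zero, we obtain

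$$H_N\ge E+\Delta\ \text{ on }\Psi^\perp,\qquad \Delta=2\chi^2\sin^2\{(N-1)\phi\}\Big(1-\frac{\cos(\pi/N)}{\cos\phi}\Big). \tag{3.3}$$

By the min-max principle, $H_\epsilon$ has a simple isolated ground state whenever $2|\epsilon|\,\|V\|<\Delta$.

We will need these perturbed solitons as fragments. For $n\phi<\pi$, write them as $\Psi^\epsilon_{n,p}=e^{ipx_1}f^\epsilon_{n,p}(y)$, with energy $E_n^\epsilon(p)$. Let $p$ lie in a compact subset of $(0,\infty)$ and let $\epsilon$ be small. Then, for some $\beta>0$,

$$E^\epsilon_n(p)\quad\text{and}\quad e^{\beta\sum y_l}f^\epsilon_{n,p}\quad\text{are smooth in }(p,\epsilon), \tag{3.4}$$

the latter in the Sobolev norm. This follows from the Combes-Thomas argument [6]. Conjugation by $e^{\beta\sum y_l}$ gives closed sectorial forms on a fixed domain, which are polynomial in $(p,\epsilon,\beta)$. The projection onto the isolated eigenvalue is therefore analytic in these parameters. We apply it to the unperturbed soliton and normalize. This proves (A). For $n=1$ we set $\Psi^\epsilon_{1,p}=e^{ipx}$ and $E_1^\epsilon=p^2$ for all real $p$.

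## 4 Break-up amplitude of a $N$-soliton state

We first need an algebraic identity. Take variables $\lambda_1,\dots,\lambda_m$ and a conjugate string $\mu_j=\mu\,q^{m+1-2j}$, with $\mu$ complex. For each permutation put $S_l=\sum_{j\le l}(\lambda_{\sigma(j)}-\mu_j)$ and $S_0=0$. Define

$$U_j=\sum_\sigma C_\sigma\prod_{l=1}^{j-1}\frac1{S_l}\prod_{l=j}^{m-1}\frac1{S_l-S_m},\qquad \rho(\lambda|\mu_1,\dots,\mu_m)=i^{1-m}\sum_{j=1}^mU_j . \tag{4.1}$$

We claim that

$$\rho(\lambda|\mu_1,\dots,\mu_m)=\prod_{j=1}^{m-1}(2\sin j\phi)\ \frac{\big(\sum\lambda_j-\sum\mu_j\big)\big(\prod\lambda_j-\prod\mu_j\big)}{\prod_j(\lambda_j-\mu_1)(\lambda_j-\mu_m)} . \tag{4.2}$$

This quantity is a density form factor. Its counterpart in the attractive $\delta$-function gas was shown to factorize by Calabrese and Caux [7]; see also [8].

To prove (4.2), sum the residues in $z$ of $\prod_ic(\lambda_i,z)$ and of $z^{-1}\prod_ic(\lambda_i,z)$. This gives

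$$\sum_j\lambda_j\prod_{i\ne j}c(\lambda_i,\lambda_j)=q^{m-1}\sum_j\lambda_j,\qquad \sum_j\prod_{i\ne j}c(\lambda_i,\lambda_j)=[m].$$

Since $[m]\mu_1=q^{m-1}\sum\mu_j$, we get $\sum_j(\lambda_j-\mu_1)\prod_{i\neq j}c(\lambda_i,\lambda_j)=q^{m-1}S_m$. Grouping permutations by the value of $\sigma(m)$ and using induction, we obtain the first of the identities

$$\sum_\sigma C_\sigma\prod_{l=1}^m\frac1{S_l}=\frac{q^{m(m-1)/2}}{\prod_j(\lambda_j-\mu_1)},\qquad \sum_\sigma C_\sigma\prod_{l=0}^{m-1}\frac1{S_l-S_m}=\frac{q^{-m(m-1)/2}}{\prod_j(\mu_m-\lambda_j)} . \tag{4.3}$$

The second follows by reversing the order and replacing $q$ by $q^{-1}$. Symmetrization identities of this kind are familiar from the asymmetric exclusion process [9].

Next, for $0\le j\le m$, let

$$T_j=\sum_\sigma C_\sigma\prod_{l=1}^{j}\frac1{S_l}\prod_{l=j}^{m-1}\frac1{S_l-S_m}.$$

Comparing term by term, $U_j-U_{j+1}=S_mT_j$, where $U_0=U_{m+1}=0$. Therefore

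$$\sum_jU_j=S_m\sum_jjT_j . \tag{4.4}$$

For a subset $I$ of the indices, write $c(I,I^c)=\prod_{i\in I,\,j\notin I}c(\lambda_i,\lambda_j)$. In $T_j$, apply (4.3) separately to the first $j$ and the last $m-j$ positions. With $s=q^{(m-1)/2}$, the result is

$$\begin{aligned}Z(z)&\equiv\prod_i(\lambda_i-\mu_1)(\lambda_i-\mu_m)\sum_jz^jT_j\\&=\sum_Ic(I,I^c)\prod_{i\in I}z\Big(s\lambda_i-\frac\mu s\Big)\prod_{i\notin I}\Big(s\mu-\frac{\lambda_i}s\Big).\end{aligned} \tag{4.5}$$

This expression is symmetric in the $\lambda_i$, so its simple poles at $\lambda_i=\lambda_j$ cancel. It has degree at most one in each $\lambda_i$. Hence $Z=\sum_kb_k(z)e_k(\lambda)\mu^{m-k}$, where $e_k$ are the elementary symmetric polynomials.

To find $b_k$, take $|\lambda_1|\gg\dots\gg|\lambda_k|\gg|\mu|\gg|\lambda_{k+1}|\gg\dots\gg|\lambda_m|$. Then $c(I,I^c)\to\prod_{i\in I}q^{2i-m-1}$, and the sum over $I$ factorizes:

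$$b_k(z)=s^{m-2k}\prod_{j\le k}(zq^{2j-2}-1)\prod_{j>k}(1-zq^{2j-2m}). \tag{4.6}$$

For $0<k<m$ this has a double zero at $z=1$. The remaining two coefficients satisfy $b_m'(1)=-b_0'(1)=\prod_{j=1}^{m-1}(2i\sin j\phi)$. Inserting $Z'(1)$ in (4.4) proves (4.2).

Now let $\mu_j=\bar k_j$ for $j=1,\dots,N$, and let $\sum\lambda_j=P$. Put

$$\hat v(S)=\int_0^\ell v(y)e^{-iSy}dy,\qquad \mathcal A(\lambda)=\mathcal N^{-1}\langle\Psi,V\psi_\lambda\rangle .$$

First take the $\lambda_j$ real and generic. The pair $i<j$ and the permutation $\sigma$ contribute to $\mathcal A$ the factor $C_\sigma$ times

$$\int v(y_i+\dots+y_{j-1})\,e^{-i\sum S_ly_l}\,d^{N-1}y=\prod_{l\notin[i,j)}\frac1{iS_l}\ \sum_{m=i}^{j-1}\hat v(S_m)\prod_{\substack{l\in[i,j)\\ l\ne m}}\frac1{i(S_l-S_m)} . \tag{4.7}$$

Here $1\le l<N$, and we used the usual formula for a convolution of exponentials.

Fix $m$ and the set $I=\{\sigma(1),\dots,\sigma(m)\}$. The sum over $i\le m$ and over the orderings of $I$ has the form (4.1). So does the sum over $j>m$ and over the orderings of $I^c$. Consequently,

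$$\boxed{\ \mathcal A(\lambda)=\sum_{m=1}^{N-1}\sum_{|I|=m}c(I,I^c)\,\rho(\lambda_I|\mu_1,\dots,\mu_m)\,\rho(\lambda_{I^c}|\mu_{m+1},\dots,\mu_N)\,\hat v(S_I)\ } \tag{4.8}$$

where $S_I=\sum_{i\in I}\lambda_i-\sum_{j\le m}\mu_j$ and $\rho$ is given by (4.2).

The same formula holds for the complex wave numbers (2.7). Indeed, the integral (4.7) continues meromorphically, with poles only at $S_l=0$. None of the $S_l$ vanishes identically in a channel. To see this, note that in any partial sum of the $\lambda_i$ the momentum of a free particle has coefficient $0$ or $1$. If that sum is constant on $\sum p_a=P$, it must equal $0$ or $P$, whereas $\mu_1+\dots+\mu_l$ is not real.

Thus, for generic $p\in\Omega_\alpha$, the terms with $C_\sigma=0$ drop out. The other terms have $\mathrm{Im}\,S_l\le-\kappa_l$, so their integrals converge. Hence (4.8) holds for generic $p$, and by continuity on all of $\Omega_\alpha$.

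## 5 Decay rate of a $N$-soliton state

Let us begin with $N=3$ and $\pi/3<\phi<\pi/2$. The only open channel consists of three free particles. Conservation of momentum and energy gives $\prod(z-\lambda_j)=\prod(z-\mu_j)-D$ with a real constant $D$. Eqn. (4.8) then reduces to

$$\mathcal A=-\frac{4\sin3\phi}{D}\,\mathrm{Re}\sum_{j=1}^3\frac{(\lambda_j-\mu_1)^2(\lambda_j-\mu_2)(\lambda_j-\mu_2-\mu_3)}{\prod_{i\ne j}(\lambda_j-\lambda_i)}\,\hat v(\lambda_j-\mu_1). \tag{5.1}$$

For a wide soliton, $\chi\to0$, we expand $\hat v$ in the moments $v_n=\int_0^\ell y^nv\,dy$. The terms with $v_0$ and $v_1$ cancel, leaving $\mathcal A=-2v_2\chi\sin3\phi\cos2\phi+O(\chi^2)$.

The energy shell is a circle, $\lambda_j=P/3+R\cos(\theta+2\pi j/3)$. With $b=-[3]$ and $u^2=1+27b^{-3}\cos^2\phi$, we have on this circle

$$|C_{\rm id}|^{-2}=\frac{27\sin^23\theta}{b^3(u-\cos3\theta)^2}.$$

Its average over $\theta$ is $3\sqrt3\,b^{-3}\cos^2\phi\,(\xi_q-\sqrt3)^3$. By (2.9), $\Gamma$ is the average of $\mathcal N^2|\mathcal A/C_{\rm id}|^2/(12\sqrt3)$. Hence

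$$\Gamma=v_2^2\,\chi^4\sin^2\phi\,\sin^24\phi\ \frac{(\xi_q-\sqrt3)^2}{\xi_q+\sqrt3}+O(\chi^5). \tag{5.2}$$

The cancellation of two moments suggests that a suitable $v$ might cancel the amplitude altogether. We now show that this is impossible for any soliton with $N\phi>\pi$.

*An open channel.* Let $n$ be the integer part of $\pi/\phi$. Then $n<N$, and $\kappa_n\ne0$ gives $n\phi<\pi<(n+1)\phi$. The case $N=n+2$ cannot occur, since $\kappa_1$ and $\kappa_2$ would have opposite signs. Two cases remain.

(i) If $N=n+1$, take $N$ free particles. Here $P\ne0$ and $\omega_N>1$, so $E$ exceeds the minimum $P^2/N$ of $\mathcal E$.

(ii) If $N\ge n+3$, take one $n$-soliton and $N-n$ free particles. Here $\omega_n<-1$. If the $n$-soliton has a large positive momentum and one free particle takes the recoil, then $\mathcal E\to-\infty$. If two free particles have large opposite momenta, then $\mathcal E\to+\infty$.

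In both cases $\mathcal E-E$ changes sign on the convex set of allowed momenta, where for now we do not order the velocities. It therefore has a regular real zero in that set.

Let $Q$ be the complex quadric $\sum p_a=P$, $\mathcal E(p)=E$. The form $\mathcal E$ is nondegenerate on $\sum p_a=0$. Its rank is at least three, except for $N=3$, where $Q$ is a circle of nonzero radius. Thus $Q$ is irreducible, and lies in no hyperplane of the space $\sum p_a=P$.

Suppose that $\Gamma=0$. Up to relabelling the fragments, the last two conditions defining $\Omega_\alpha$ only remove hyperplanes. Hence $\mathcal A$ vanishes on an open piece of the regular real shell. Since $\hat v$ is entire, (4.8) is meromorphic on $Q$. It must then vanish identically on $Q$.

*A direction in which one term dominates.* Choose a complex vector $p^*$ with $\sum p^*_a=\mathcal E(p^*)=0$. We require its wave numbers (2.7) to be nonzero, and to obey $\lambda_i\ne\lambda_j$ and $\lambda_i\ne q^2\lambda_j$ for different fragments. In case (i) the $N$-th roots of unity will do, because $q^{2N}\ne1$. In case (ii) the null cone is irreducible and lies in no hyperplane, so a generic point of it will do.

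The sets $I$ with $c(I,I^c)\ne0$ are exactly the unions of initial segments of the strings. For these sets put $\Lambda_I=\sum_{i\in I}\lambda_i(p^*)$. Let $I_0$ maximize $|\Lambda_I|$, and rescale $p^*$ so that $\Lambda_{I_0}=i$.

No other set has $\Lambda_I=i$. If one did, we could exchange the parts of $I$ and $I_0$ lying in a string where they differ. This would give two sets with the values $i+d$ and $i-d$. Here $d\ne0$, since up to sign it is a sum of consecutive members of a string. One of the two values would have modulus greater than $1$, which is impossible. Hence there is a $\vartheta\in(0,1)$ with $\mathrm{Im}\,\Lambda_I<\vartheta$ for all $I\ne I_0$.

The differentials of $\sum p_a$ and $\mathcal E$ at $p^*$ are independent, and both annihilate $p^*$. The linear form $\Lambda_{I_0}$ does not annihilate it. The implicit function theorem, applied to $p/Y$ with parameter $1/Y$, therefore gives a curve in $Q$ with

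$$p(Y)=Yp^*+O(1),\qquad S_{I_0}=iY,\qquad Y\to+\infty .$$

By (4.2), the coefficient of each $\hat v(S_I)$ in (4.8) is $O(Y^{2-N})$ on this curve. For $I_0$ it is asymptotic to a nonzero multiple of $Y^{2-N}$. Also $|\hat v(S)|\le\text{const}\cdot e^{\ell\max(0,\,\mathrm{Im}S)}$. So $\mathcal A=0$ implies

$$\int_0^\ell v(y)e^{Yy}dy=O(e^{\vartheta\ell Y}). \tag{5.3}$$

A classical argument now finishes the proof. The function $\int_{\vartheta\ell}^\ell v(y)e^{z(y-\vartheta\ell)}dy$ is entire and of exponential type. It is bounded for $\mathrm{Re}\,z\le0$, and by (5.3) it is bounded on the positive real axis. The Phragmén-Lindelöf theorem in the two remaining quadrants shows that it is bounded everywhere. It is therefore constant, and $z\to-\infty$ shows that the constant is zero.

Thus $v=0$ almost everywhere on $[\vartheta\ell,\ell]$, contrary to the definition of $\ell$. We conclude that $\Gamma>0$, which proves (B).

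## 6 Time evolution of a $N$-soliton state for $N\phi>\pi$

The golden rule is a formal prescription, so (C) needs its own proof. We will construct an incoming and an outgoing state of $H_\epsilon$ which coincide at $\epsilon=0$. Their difference has an overlap of order $\epsilon$ with $\Psi$, and this forces $\Psi$ to emit fragments. Below, $O(t^{-\infty})$ means $O((1+|t|)^{-k})$ for every $k$, uniformly for small $\epsilon$.

*A wave packet.* For $g_\alpha\in C_c^\infty(\Omega_\alpha)$, let

$$u(t)=\sum_\alpha\int g_\alpha\, e^{-it\mathcal E}\psi_p^{\rm out}\,d\bar p . \tag{6.1}$$

With $\mathcal E_\epsilon=\sum_aE^\epsilon_{n_a}(p_a)$, define

$$B=2\pi\sum_\alpha\int g_\alpha M\,\delta(\mathcal E-E)\,d\bar p,\qquad \nu_\epsilon(e)=2\pi\sum_\alpha\int|g_\alpha|^2\delta(\mathcal E_\epsilon-e)\,d\bar p .$$

The function $\nu_\epsilon(e)$ is jointly continuous and has compact support in $e$. We can arrange that

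$$|B|^2>\gamma\max_e\nu_0(e). \tag{6.2}$$

To do so, take $g_\alpha$ to be $\overline M$ times a cutoff with values in $[0,1]$. Then $B\ge\nu_0(E)$, and $B>\gamma$ for a large enough cutoff. Multiplying by a narrow bump function of $\mathcal E-E$ gives (6.2).

*Free packets.* Let $x^{(a)}$ denote the ordered coordinates of fragment $a$. For $g\in C_c^\infty(\Omega_\alpha)$, put

$$F_\epsilon[g](t)=\int g(p)\,e^{-it\mathcal E_\epsilon(p)}\prod_a\Psi^\epsilon_{n_a,p_a}(x^{(a)})\,d\bar p . \tag{6.3}$$

For small $\epsilon$ the velocities $\partial\mathcal E_\epsilon/\partial p_a$ remain strictly ordered on the support of $g$. Fix a small $\delta>0$. Repeated integration by parts in $p$ gives rapid decay where a relative position of the fragments is farther than $\delta|t|$ from $t$ times the range of the corresponding relative velocity. By (3.4), configurations with a fragment longer than $\delta|t|$ have exponentially small weight.

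Consequently $F_\epsilon[g]$ is concentrated where the fragments are separated by distances at least $\delta|t|$. Their order is $1,\dots,r$ for $t>0$, and the reverse for $t<0$. Outside that region, $F_\epsilon[g]$, its gradient and their $\epsilon$-derivatives have norm $O(t^{-\infty})$.

The term $\sigma$ of (6.1) is $F_0[g_\alpha C_\sigma/C_{\rm id}]$, restricted to the region where the coordinates of the fragments interlace according to $\sigma$. Thus $u(t)$ is smooth, decays rapidly and obeys (2.1). It lies in $\mathcal D$, and $u(t)=e^{-itH_N}u(0)$. As $t\to+\infty$, only $\sigma={\rm id}$ survives. As $t\to-\infty$, only the permutation $\sigma={\rm rev}$ survives, which reverses the order of the fragments.

*Cutoffs which respect the boundary conditions.* An ordinary cutoff function would violate (2.1). We use instead the fact that $\sum_jq^{2j}\eta(x_j)$ obeys (2.1) for every smooth function $\eta$.

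Choose smooth steps $\eta_1,\dots,\eta_N$, which rise from $0$ to $1$ in disjoint subintervals of $(0,1)$. Choose a polynomial $\Pi$ with $\Pi(0)=1$ which vanishes at every nonempty sum of fewer than $N$ consecutive terms of $q^2,q^4,\dots,q^{2N}$. These sums are nonzero by (2.5). For $1\le m<N$, put

$$L(x)=\prod_{k=1}^N\Pi\Big(\sum_{j\le m}q^{2j}\eta_k(x_j)\Big),\qquad R(x)=\prod_{k=1}^N\Pi\Big(\sum_{j>m}q^{2j}\{1-\eta_k(x_j)\}\Big).$$

Clearly $L=1$ for $x_m\le0$. One of the $N$ subintervals contains none of $x_1,\dots,x_m$, so $L=0$ for $x_m\ge1$. Similarly, $R=1$ for $x_{m+1}\ge1$ and $R=0$ for $x_{m+1}\le0$. Now define

$$\zeta_m(x)=\int R\big(x-(s+1+\ell)\mathbf 1\big)\,\frac{d}{ds}L(x-s\mathbf 1)\,ds . \tag{6.4}$$

This function is translation invariant, is bounded together with its derivatives, and obeys (2.1). It equals $0$ for $y_m\le\ell$ and $1$ for $y_m\ge\ell+2$.

*Incoming and outgoing states.* Define

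$$J^+_\epsilon(t)=\sum_\alpha\zeta F_\epsilon[g_\alpha](t),\qquad J^-_\epsilon(t)=\sum_\alpha\zeta F_\epsilon[g_\alpha C_{\rm rev}/C_{\rm id}](t).$$

The fragments are placed in the order $1,\dots,r$ in $J^+$, and in the reverse order in $J^-$. In each term, $\zeta$ is the product of the $\zeta_m$ over the gaps between fragments.

Each term $\zeta F$ lies in $\mathcal D$, as integration by parts in (2.2) shows. There are three points to check.

- The blocks of $G$ within a fragment give the eigenvalue equation of that fragment.
- The blocks between fragments are antisymmetric and involve only translations of whole fragments. Their contribution cancels on test functions which vanish near the walls between fragments.
- Derivatives of $\zeta$ produce no boundary term, because $G\nabla\zeta$ is tangent to the walls by (2.3).

Moreover, $V$ does not couple different fragments where $\zeta\ne0$. Therefore

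$$(i\partial_t-H_\epsilon)(\zeta F)=2\nabla\zeta\cdot\nabla F+F\nabla^2\zeta . \tag{6.5}$$

For $J^\pm$ and $\pm t\ge0$, the right side and its $\epsilon$-derivative have norm $O(t^{-\infty})$. As in Cook's method [6], it follows that the limits

$$w^\pm_\epsilon=\lim_{t\to\pm\infty}e^{itH_\epsilon}J^\pm_\epsilon(t)=J_\epsilon^\pm(0)+\int_0^{\pm\infty}e^{itH_\epsilon}(\partial_t+iH_\epsilon)J^\pm_\epsilon(t)\,dt$$

exist. Also $w^\pm_\epsilon(t)\equiv e^{-itH_\epsilon}w^\pm_\epsilon=J^\pm_\epsilon(t)+O(t^{-\infty})$ for $\pm t\ge0$. We need three properties of these states.

First, $\|e^{itH_\epsilon}-e^{itH_N}\|\le|\epsilon t|\,\|V\|$, so $w^\pm_\epsilon=w^\pm_0+O(\epsilon)$. The asymptotic form of $u(t)$ shows that $w_0^+=w_0^-=u(0)$. Hence, for some constant $K$,

$$\|w^+_\epsilon-w^-_\epsilon\|\le K|\epsilon| . \tag{6.6}$$

Second, $\Psi$ and $V\Psi$ decay exponentially in all gaps. Their overlaps with $w^\pm_\epsilon(t)$ are thus $O(t^{-\infty})$ for $\pm t\ge0$. Integrating the equation of motion and using $H_\epsilon\Psi=E\Psi+\epsilon V\Psi$, we find

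$$e^{iEt}\langle\Psi,w^\pm_\epsilon(t)\rangle=i\epsilon\int_t^{\pm\infty}e^{iEs}\langle V\Psi,w^\pm_\epsilon(s)\rangle\,ds=\epsilon\,O(t^{-\infty}),\qquad \pm t\ge0 . \tag{6.7}$$

Subtract these two relations at $t=0$. Dominated convergence gives

$$\lim_{\epsilon\to0}\frac{\langle\Psi,w^+_\epsilon-w^-_\epsilon\rangle}{i\epsilon}=\int_{-\infty}^\infty e^{iEs}\langle V\Psi,u(s)\rangle\,ds=B . \tag{6.8}$$

Third, different channels are asymptotically supported in disjoint regions. Plancherel's theorem in the positions of the fragments gives

$$\langle w^+_\epsilon,w^+_\epsilon(s)\rangle=\lim_{t\to\infty}\langle J^+_\epsilon(t),J^+_\epsilon(t+s)\rangle=\sum_\alpha\int|g_\alpha|^2e^{-is\mathcal E_\epsilon}d\bar p .$$

So the spectral measure of $w_\epsilon^+$ is $\nu_\epsilon(e)\,de/2\pi$. Plancherel's theorem in time then yields, for every state $f$,

$$\int_{-\infty}^\infty|\langle w^+_\epsilon(s),f\rangle|^2ds\le\|f\|^2\max\nu_\epsilon . \tag{6.9}$$

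*The decay estimate.* Write $\psi(t)=e^{-itH_\epsilon}\Psi=z(t)\Psi+\psi^\perp(t)$, with $\psi^\perp\perp\Psi$. Put $T=\tau/\epsilon^2$ and $d=\max_{0\le t\le T}\|\psi^\perp(t)\|$, so that $d^2$ is the maximum in (1.3). On $[0,T]$ we have $|z(t)|\ge1-d$. Eqns. (6.6) and (6.8) therefore give

$$|\langle w^+_\epsilon-w^-_\epsilon,\psi(t)\rangle|\ge|\epsilon|\,\big(|B|-2Kd-o(1)\big). \tag{6.10}$$

On the other hand, unitarity gives

$$\langle w^+_\epsilon-w^-_\epsilon,\psi(t)\rangle=\langle w^+_\epsilon(T-t),\psi^\perp(T)\rangle+z(T)\langle w^+_\epsilon(T-t),\Psi\rangle-\langle w^-_\epsilon(-t),\Psi\rangle .$$

Take the $L^2$ norm over $0\le t\le T$. By (6.9), the first term has norm at most $d\sqrt{\max\nu_\epsilon}$. By (6.7), the other two have norm $O(\epsilon)$. Comparing with (6.10), we obtain

$$d\,\big(\sqrt{\max\nu_0}+2K\sqrt\tau\big)\ge|B|\sqrt\tau-o(1). \tag{6.11}$$

Together with (6.2), this proves (1.3) with $C=2K/\sqrt{\max\nu_0}$.

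Finally, if $\Phi$ is a normalized eigenstate of $H_\epsilon$, then $\|\psi^\perp(t)\|\le2\|\Phi-\Psi\|$ for all $t$. Taking $\tau=1$ in (1.3) bounds $\|\Phi-\Psi\|$ from below, uniformly for small $\epsilon\neq0$. This completes the proof of (C).

## 7 Concluding Remarks

We have found the exact threshold at which the quantum DNLS solitons lose their stability against pair potentials. It is $N|\phi|=\pi$, whatever the sign and shape of the potential. Below this threshold the solitons continue to exist when integrability is broken. Above it they are unstable, and their break-up amplitude is given by (4.8).

This proves the instability of the anti-bound states anticipated in [2], and supplies the golden rule rate asked for there. It also shows that the sign of the binding energy does not decide stability. For example, the $5$-soliton with $\pi/3<\phi<2\pi/5$ has positive binding energy [3], yet it decays into a $2$-soliton and three free particles. All solitons below the threshold have $P/\xi_q>0$. Thus the stable quantum solitons have the same chirality as the classical ones.

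Some questions remain open. We have not treated the single value $N|\phi|=\pi$, where all $N$-solitons have zero momentum and zero energy. Also, (1.3) is a one-sided estimate. It shows that a fixed fraction of the state is lost within a time of order $\epsilon^{-2}$, initially at least at the golden rule rate. We have not proved a matching upper bound or an exponential law at later times.
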